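\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\BB}{\dot B}
\newcommand{\ee}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{{}^{\mathrm t}}
\DeclareMathOperator{\Div}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Boussinesq system with arbitrary viscosity contrast]{Global weak solutions for the Boussinesq system\\ with large critical data and arbitrary viscosity contrast}
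\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Boussinesq system with temperature dependent viscosity and no thermal diffusion. In dimensions two and three we construct a global weak solution for every bounded initial temperature, every positive continuous viscosity law and every initial velocity in a critical Besov space $\BB^{d/p-1}_{p,r}$ with $p,r<\infty$. No smallness is required of the velocity or of the oscillation of the viscosity. In dimension three $r=\infty$ is allowed, and the solution obeys a scaling invariant bound for all times. The same holds in dimension four if $p<8$. In the remaining cases with $d\ge4$ we treat arbitrarily large velocities when the viscosity is close to a constant. This extends a theorem of De Anna, which requires $p<d$, a nearly constant viscosity and a small horizontal velocity.
\end{abstract}

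\maketitle

\section{Introduction}

In the Boussinesq approximation, an incompressible fluid carries a temperature on which its viscosity may depend. If heat conduction and buoyancy are neglected, the Cauchy problem is
\begin{equation}\label{system}
\begin{cases}
\partial_t\theta+\Div(\theta u)=0 & \RR_+\times\RR^d,\\
\partial_tu+u\cdot\nabla u-\Div(\nu(\theta)\MM)+\nabla\Pi=0 & \RR_+\times\RR^d,\\
\Div u=0 & \RR_+\times\RR^d,\\
(\theta,u)_{|t=0}=(\bar\theta,\bar u) & \RR^d.
\end{cases}
\end{equation}
The unknowns are the temperature $\theta$, the velocity $u$ and the pressure $\Pi$, and $\MM=\MM(u)=\nabla u+\tr\nabla u$. A discontinuous $\bar\theta$ describes a mixture of immiscible fluids, whose viscosities may differ by orders of magnitude. It is therefore desirable to have an existence theory that places no restriction on the oscillation of $\nu(\theta)$.

\subsubsection*{Some developments on variable viscosity and critical data}
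For velocities of finite energy, P.-L. Lions \cite{Lions} constructed global weak solutions with an arbitrary transported viscosity, even when the density varies. Additional regularity is known in two dimensions if the viscosity is nearly constant (Desjardins \cite{Des}, Peng and Wang \cite{PW}). Liao and Zimmermann \cite{LZ} allow large jumps under a scaling invariant smallness condition on more regular data.

For a constant viscosity, large data of infinite energy have been studied since C.~P.~Calder\'on \cite{Cal}. Global solutions exist for data in $\BB^{2/p-1}_{p,r}(\RR^2)$ with $p,r<\infty$ (Gallagher and Planchon \cite{GP}) and in $\BB^{3/p-1}_{p,\infty}(\RR^3)$ with $p<\infty$ (Albritton and Barker \cite{AB}). Both proofs split off a part of the solution that is smooth for positive times. Uniformly local, amalgam and weighted $L^2$ data are treated in \cite{LR,BT,FL}. For a variable density with constant viscosity and critical velocities, see \cite{HPZ,HNS}.

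The work closest to ours is that of De Anna \cite{DA}. He proved that \eqref{system} has a global weak solution if $\bar\theta\in L^\infty$ and $\bar u=(\bar u^h,\bar u^d)\in\BB^{d/p-1}_{p,r}$, with $1<p<d$ and $1<r<\infty$, provided that
\begin{equation}\label{small}
\big(\|\nu-1\|_\infty+\|\bar u^h\|_{\BB^{d/p-1}_{p,r}}\big)\exp\big\{c_r\|\bar u^d\|^{4r}_{\BB^{d/p-1}_{p,r}}\big\}
\end{equation}
is sufficiently small (in part of the range, with $2r$ in place of $4r$). His proof treats $(\nu(\theta)-1)\MM$ as a perturbation of the heat equation.

In this paper we remove both \eqref{small} and the restriction $p<d$. Throughout, $\nu:\RR\to(0,\infty)$ is continuous and
\begin{equation}\label{data}
\bar\theta\in L^\infty(\RR^d),\qquad \bar u\in\BB^{\frac dp-1}_{p,r}(\RR^d),\qquad\Div\bar u=0,\qquad 1\le p<\infty,\quad 1\le r\le\infty .
\end{equation}
We denote by $\nu_*>0$ and $\nu^*$ the essential infimum and supremum of $\nu(\bar\theta)$.

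\begin{remark}
The norms in \eqref{data} are invariant under the scaling $(\theta,u)\mapsto(\theta,\rho u)(\rho^2t,\rho x)$ of \eqref{system}. The spaces increase with $p$ and $r$, so we may always assume $p>d$. The velocity then has negative regularity, and need not be a function.
\end{remark}

\begin{definition}\label{def}
A triple $(\theta,u,\Pi)$ is a global weak solution of \eqref{system} if $\theta$ is bounded, the functions $|u|^2$, $\nabla u$ and $\Pi$ belong to $L^1_{loc}([0,\infty)\times\RR^d)$, $\Div u=0$, and
\begin{gather*}
\iint\theta(\partial_t\varphi+u\cdot\nabla\varphi)+\int\bar\theta\varphi(0)=0,\\
\iint\big\{u\cdot\partial_t\Phi+(u\otimes u-\nu(\theta)\MM):\nabla\Phi+\Pi\Div\Phi\big\}+\langle\bar u,\Phi(0)\rangle=0
\end{gather*}
for all scalar $\varphi$ and vector valued $\Phi$ in $C_c^\infty([0,\infty)\times\RR^d)$.
\end{definition}

In \cite{DA} the convection term is written as $u\cdot\nabla u$. For $p\le 2d-1$, hence in the whole range of \cite{DA}, our solutions also satisfy that formulation (Remark \ref{rem:conv}).

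\subsubsection*{The low dimensional case} Our main result contains no smallness assumption.

\begin{theorem}\label{main}
Assume \eqref{data} and one of the following:
\[
d=2\ \text{ and }\ r<\infty;\qquad\qquad d=3;\qquad\qquad d=4\ \text{ and }\ p<8 .
\]
Then \eqref{system} has a global weak solution, with $\|\theta\|_{L^\infty_{t,x}}\le\|\bar\theta\|_{L^\infty}$.

More precisely, let $p>d$. There are constants $c_0,C>0$, depending only on $d,p,\nu_*,\nu^*$, with the following property. Set
\[
N:=\sup_{0<t\le T_0}t^{\frac12(1-\frac dp)}\|e^{t\Delta}\bar u\|_{L^p}\le C\|\bar u\|_{\BB^{d/p-1}_{p,\infty}},
\]
where $T_0=\infty$ if $d\ge3$, while for $d=2$ we take any $T_0\in(0,\infty]$ such that $N\le c_0$. Then the solution can be chosen so that, for almost every $t<T_0$ and every union $\Omega$ of open balls of radius $\sqrt t$,
\begin{equation}\label{mainest}
\int_\Omega|u(t)|^2+\int_{t/2}^t\int_\Omega|\nabla u|^2\le CN^2\,t^{\frac dp-1}\big(|\Omega|+N^pt^{\frac d2}\big)^{1-\frac2p}.
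\end{equation}
For $d=2$ such a $T_0$ always exists if $r<\infty$. The conclusions hold also for $r=\infty$ whenever it exists.
\end{theorem}

Thus the ranges of \cite{GP,AB} are reached for every viscosity law. The proof rests on two estimates.

The first (Lemma \ref{propagation}) propagates local energy. At each time we use the weight that maximizes a penalized energy. This weight equals one wherever the velocity is large, so the nonlinear flux only occurs where the velocity is small. The pressure is handled through tails of order $|x|^{-d-1}$, as in \cite{LR,BT} and in Tolksdorf's work on the Stokes operator with measurable coefficients \cite{Tol}.

The second (Lemma \ref{smoothing}) deals with negative regularity. For linear parabolic equations with measurable but \emph{time independent} coefficients, data of any order greater than $-1$ are admissible \cite{AH}; see \cite{Hou} for time dependent coefficients. In the autonomous symmetric case, a classical way to estimate $u$ at order $-1$ is to test the equation with the time primitive of $u$. Our coefficient is constant only along the flow, so we use the primitive along the flow. This function is not an admissible test function with uniform bounds. We replace it by a Lipschitz extension from a set of good trajectories, combining the estimate of Crippa and De Lellis \cite{CDL} with the Lipschitz truncation of Acerbi and Fusco \cite{AF}. The truncation level is selected as in \cite{DMS}.

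\subsubsection*{The higher dimensional case} Lemma \ref{propagation} uses the embedding $H^1\subset L^4$, hence $d\le4$. In higher dimensions we still remove every restriction on the velocity, by Calder\'on's splitting in the form used in \cite{AB}.

\begin{theorem}\label{main2}
Let $d\ge4$ and $1\le p<\infty$. There is $\ee_0=\ee_0(d,p)>0$ such that \eqref{system} has a global weak solution for all data \eqref{data} with $\|\nu(\bar\theta)-1\|_{L^\infty}\le\ee_0$. For $p\le d$, the constant $\ee_0$ depends only on $d$.
\end{theorem}

Section 2 collects the tools. Section 3 contains the estimates for a regularized system with smooth data, and Section 4 the proof of Theorem \ref{main}. Sections 5 and 6 do the same for Theorem \ref{main2}.

\begin{remark}
We do not know whether the condition on $\nu$ in Theorem \ref{main2} can be dropped when $d\ge5$, or when $d=4$ and $p\ge8$. Large data with $d=2$ and $r=\infty$ are not covered. We claim neither uniqueness nor the $L^q_tL^{q'}_x$ bounds obtained in \cite{DA} under \eqref{small}.

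The restriction $p<\infty$ is natural for Definition \ref{def}. Indeed, $\bar u=\sum_{j\ge1}j^{-1}2^j\sin(2^jx_1)e_2$ belongs to $\BB^{-1}_{\infty,r}$ for all $r>1$. For $\nu\equiv1$ it generates the shear flow $e^{t\Delta}\bar u$. The $L^1$ norm of its gradient over a period is at least $c\,4^j/j$ when $t\sim4^{-j}$, and is therefore not integrable at $t=0$.
\end{remark}

\section{Preliminaries}

We write $B_R=B(0,R)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, $(\nabla u)_{ij}=\partial_ju_i$ and $(\Div F)_i=\partial_jF_{ij}$. The Leray projector is $\PP$, and the dyadic blocks are $\dot\Delta_j$. We first recall three known results.

\begin{theorem}[{\cite[Theorem 2.34 and Proposition 2.20]{BCD}}]\label{besov}
For $s>0$, the norm of $\BB^{-s}_{p,r}$ is equivalent to the $L^r(\RR_+;\mathrm dt/t)$ norm of $t^{s/2}\|e^{t\Delta}f\|_{L^p}$. Moreover, $\BB^{d/p-1}_{p,r}\hookrightarrow\BB^{d/p_1-1}_{p_1,r_1}$ if $p\le p_1$ and $r\le r_1$.
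\end{theorem}

Since $\|e^{t\Delta}f\|_{L^p}$ is nonincreasing, it follows that $t^{s/2}\|e^{t\Delta}f\|_{L^p}\to0$ as $t\to0$ if $r<\infty$.

\begin{theorem}[{DiPerna--Lions \cite[Section II]{DL}}]\label{DL}
Let $u\in L^1(0,T;W^{1,1}_{loc})$ satisfy $\Div u=0$ and $\langle x\rangle^{-1}u\in L^1(0,T;L^1)+L^1(0,T;L^\infty)$. For each $\bar\theta\in L^\infty$, the equation $\partial_t\theta+\Div(\theta u)=0$ has a unique bounded weak solution with datum $\bar\theta$, and $\|\theta\|_{L^\infty}\le\|\bar\theta\|_{L^\infty}$. For every continuous $g$, the solution with datum $g(\bar\theta)$ is $g(\theta)$.
\end{theorem}

The last assertion is stated in \cite{DL} for $g\in C^1$, and extends by uniform approximation.

\begin{theorem}[Weighted maximal regularity, \cite{HPZ}]\label{maxreg}
Let $1<q<\infty$ and $0<a<1-1/q$. The operator $F\mapsto\int_0^t\Delta e^{(t-\tau)\Delta}F(\tau)\dd\tau$ is bounded for the norm $\|t^aF\|_{L^q((0,T)\times\RR^d)}$, uniformly in $T$.
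\end{theorem}

Let $\phi=c_d\langle x\rangle^{-d-1}$ be the Poisson kernel, with $\int\phi=1$, and let $\phi_\rho=\rho^{-d}\phi(\cdot/\rho)$. Then
\[
\phi_\rho*\phi_{\rho'}=\phi_{\rho+\rho'},\qquad\phi*\phi\le2\phi,\qquad|\nabla\phi|\le(d+1)\phi .
\]
For $V>0$ we introduce the translation invariant norm
\[
\|g\|_{(V)}:=\sup\Big\{\int a|g|\ :\ 0\le a\le1,\ \int a\le V\Big\}.
\]
It is nondecreasing in $V$, and $\|\cdot\|_{(1)}$ is the norm of $L^1+L^\infty$. For $g\ge0$, $0\le a\le1$, $\rho\le\rho'$ and $p\ge2$,
\begin{equation}\label{Vnorm}
\int ag\le\Big(1+\frac1V\int a\Big)\|g\|_{(V)},\qquad
\|\phi_{\rho'}*g\|_{(V)}\le\|\phi_\rho*g\|_{(V)}\le\|g\|_{(V)}\le V^{1-\frac2p}\|g\|_{L^{p/2}}.
\end{equation}

Our class of weights is
\[
\WW:=\big\{w:\RR^d\to[0,1]\text{ Lipschitz}\ :\ |\nabla w|\le(d+1)w,\quad\phi*w\le2w\big\},
\]
and $\|f\|_w^2:=\int w|f|^2$. This class is compact for locally uniform convergence. It contains $\phi*a$ whenever $0\le a\le1$, and it is stable under $w\mapsto\min\{1,w+\ee\phi(\cdot-y)\}$ for $\ee>0$. Every $w\in\WW$ satisfies
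\begin{equation}\label{weights}
w(x)\le e^{(d+1)|x-y|}w(y),\qquad w\le C\phi*w,\qquad\|\phi*f\|_w^2\le2\|f\|_w^2 .
\end{equation}

The pressure involves the operator $\Rr F:=(-\Delta)^{-1}\partial_i\partial_jF_{ij}$. Cutting off the fundamental solution of $-\Delta$ smoothly inside $B_1$, we write $\Rr F=\Rr_0F+K*F$. Here $K$ is smooth and $\Rr_0$ is a singular integral with kernel supported in $B_1$. Thus, for $1<c<\infty$,
\begin{equation}\label{pressure}
\|\Rr_0F\|_{L^c(B(y,R))}\le C\|F\|_{L^c(B(y,R+1))},\qquad|\nabla K|\le C\phi .
\end{equation}
If $F\in L^2$, $u\in H^1$, $\Div u=0$ and $w\in\WW$, then for every constant $k$
\begin{equation}\label{far}
\Big|\int(K*F)\,u\cdot\nabla w\Big|=\Big|\int(\nabla K*F)\cdot u\,(w-k)\Big|\le C\int(\phi*|F|)\,|u|\,|w-k| .
\end{equation}

Finally, let $0<\beta\le1/2$ and $1/c=1-2\beta/d$. On a fixed ball, the Gagliardo--Nirenberg and Young inequalities give, for all $t>0$,
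\begin{equation}\label{GN}
\|u\|_{L^{2c}}^2\le C\|u\|_{L^2}^{2-2\beta}\|u\|_{H^1}^{2\beta}\le Ct^{-\beta}\big(\|u\|_{L^2}^2+t\|u\|_{H^1}^2\big).
\end{equation}

\section{Estimates for smooth initial data}

Let $\psi_\ell$ be a standard mollifier supported in $B_\ell$. Let $\zeta:\RR_+\to[0,1]$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Set $\tilde v(t):=\zeta(t/\ell^2)\,\psi_\ell*v(t)$. We consider the Leray type regularization
\begin{equation}\label{reg}
\begin{cases}
\partial_t\mu+b\cdot\nabla\mu=0,\qquad b:=\tilde u,\\
\partial_tu+b\cdot\nabla u-\Div(\mu\MM)+\nabla\Pi=0,\qquad\Div u=0,\\
(\mu,u)_{|t=0}=(\bar\mu,\bar u).
\end{cases}
\end{equation}
In this section $\bar u\in H^\infty:=\bigcap_kH^k$ is divergence free, and $\bar\mu$ is smooth with bounded derivatives and values in $[\nu_*,\nu^*]$.

As usual (compare \cite[Chapter 2]{Lions}), \eqref{reg} has a global smooth solution with $u\in C^1([0,\infty);H^\infty)$. Indeed, on bounded time intervals the energy inequality controls all the derivatives of $b$, hence those of $\mu$, hence all the $H^k$ norms of $u$. The pressure is $\Pi=\Pi_1+\Pi_2$, where
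\[
\Pi_1=-\Rr(\mu\MM),\qquad\Pi_2=\Rr(u\otimes b).
\]
The scaling of \eqref{system} preserves \eqref{reg}, with $\ell$ replaced by $\ell/\rho$. Since $b(t)=0$ unless $\ell\le\sqrt t$, we have for $t\le1$
\begin{equation}\label{bu}
\phi*|b|^2\le C\phi*|u|^2,\qquad\|b\|_w\le C\|u\|_w\quad(w\in\WW).
\end{equation}
Likewise, the Lebesgue and Sobolev norms of $b$ on $B(y,R)$ are bounded by those of $u$ on $B(y,R+1)$.

In the rest of the section $2\le d\le4$. Constants may depend on $d,\nu_*,\nu^*$ and on the exponents $\beta,p$, but never on $\ell$ or on the solution.

\begin{lemma}\label{propagation}
There are $\lambda_0,C>0$ such that the following holds. Let $V>0$ and $0\le\tau\le t\le\rho^2$, and suppose that
\[
q:=\big\|\phi_\rho*|u(\tau)|^2\big\|_{(V)}\le\lambda_0V\rho^{-2}.
\]
Then
\[
\Big\|\phi_\rho*\Big(|u(t)|^2+\int_\tau^t|\nabla u|^2\Big)\Big\|_{(V)}\le Cq .
\]
\end{lemma}

\begin{proof}
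By scaling we take $\rho=1$. We may assume $q>0$.

\smallskip
\textsc{Step 1: The weighted energy.} For a fixed $w\in\WW$,
\[
\frac{\mathrm d}{\mathrm dt}\|u\|_w^2=-\int\mu w|\MM|^2-2\int\mu\MM:(u\otimes\nabla w)+2\int\Pi_1u\cdot\nabla w+\mathcal I,
\qquad
\mathcal I:=\int(|u|^2b+2\Pi_2u)\cdot\nabla w .
\]
Since $\Div u=0$, we have $\int w|\MM|^2=2\|\nabla u\|_w^2-2\int u_j\,\partial_iw\,\partial_ju_i$. By \eqref{weights}, \eqref{pressure} and \eqref{far} with $k=0$, the term with $\Pi_1$ is at most $C\|u\|_w\|\nabla u\|_w$. Hence there is $C_1\ge1$ such that
\begin{equation}\label{wenergy}
\frac{\mathrm d}{\mathrm dt}\|u\|_w^2\le-\frac32\nu_*\|\nabla u\|_w^2+(C_1-1)\|u\|_w^2+\mathcal I .
\end{equation}

\textsc{Step 2: The nonlinear flux.} Let $O=\{w<1\}$. We claim that, at any time in $[0,1]$,
\begin{equation}\label{flux}
\sup_{\RR^d}\phi*(\one_O|u|^2)\le\kappa^2\quad\Longrightarrow\quad|\mathcal I|\le C\kappa\big(\|u\|_w^2+\|\nabla u\|_w^2\big).
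\end{equation}
Tile $\RR^d$ by unit cubes $Q$. Let $w_Q=\sup_Qw$, and let $Q^*$ be a fixed large dilate of $Q$. As $\nabla w=0$ almost everywhere outside $O$, we have $\||u||\nabla w|\|_{L^2(Q)}\le C\kappa w_Q$. Using \eqref{pressure} and $H^1\subset L^4$,
\[
\int\big(|u||b|+|\Rr_0(u\otimes b)|\big)|u||\nabla w|\le C\kappa\sum_Qw_Q\|u\|_{H^1(Q^*)}^2\le C\kappa\big(\|u\|_w^2+\|\nabla u\|_w^2\big).
\]
For the remaining part of $\Pi_2$, write $u\otimes b=F_1+F_2$ with $F_2=\one_O\,u\otimes b$. We apply \eqref{far} to $F_1$ with $k=1$, and to $F_2$ with $k=0$. Since $w=1$ wherever $F_1\ne0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\int(\phi*|F_1|)\,|u|(1-w)&\le\int|F_1|\,\phi*(\one_O|u|)\le\kappa\|u\|_w\|b\|_w,\\
\int(\phi*|F_2|)\,|u|\,w&\le\kappa\int(\phi*|b|^2)^{1/2}|u|\,w\le2\kappa\|u\|_w\|b\|_w .
\end{align*}
Together with \eqref{bu}, this proves \eqref{flux}.

\smallskip
\textsc{Step 3: The optimal weight.} By \eqref{weights} and \eqref{Vnorm} there is $C_2$ such that
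\begin{equation}\label{start}
\|u(\tau)\|_w^2\le C_2q+\lambda\int w\quad\text{for all }w\in\WW,\qquad\text{where }\lambda:=C_2q/V\le C_2\lambda_0 .
\end{equation}
Fix $a$ with $0\le a\le1$ and $\int a\le V$, and put $w_0=\phi*a$. For $t\in[\tau,1]$ define
\[
E(t):=\max_{w\in\WW,\ w\ge w_0}\ \int w\,\big(e^{-C_1t}|u(t)|^2-\lambda\big).
\]
The maximum is finite. It is attained by compactness of $\WW$ and Fatou's lemma.

Let $w$ be a maximizer at time $t$, and compare it with $w_\ee=\min\{1,w+\ee\phi(\cdot-y)\}$. As $\ee\to0$, the quotient $(w_\ee-w)/\ee$ tends to $\one_O\phi(\cdot-y)$, and it is dominated by $\phi(\cdot-y)$. Therefore
\[
\int_O\phi(x-y)\big(e^{-C_1t}|u(t,x)|^2-\lambda\big)\dd x\le0\qquad\text{for all }y .
\]
So the hypothesis of \eqref{flux} holds with $\kappa^2=e^{C_1}C_2\lambda_0$. We fix $\lambda_0$ so small that \eqref{flux} gives $|\mathcal I|\le\|u\|_w^2+\frac12\nu_*\|\nabla u\|_w^2$.

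The function $E$ is Lipschitz, because $|u|^2\in C^1_tL^1_x$. Let $t$ be a point of differentiability, with maximizer $w$. The function $t'\mapsto\int w(e^{-C_1t'}|u(t')|^2-\lambda)$ lies below $E$ and touches it at $t$, so the two derivatives agree there. By \eqref{wenergy},
\[
E'(t)\le-\nu_*e^{-C_1}\|\nabla u\|_w^2\le-\nu_*e^{-C_1}\|\nabla u\|_{w_0}^2 .
\]
Now $E(\tau)\le C_2q$ by \eqref{start}, while $E(t)\ge e^{-C_1}\|u(t)\|_{w_0}^2-\lambda V$. Hence
\[
\int a\ \phi*\Big(|u(t)|^2+\nu_*\int_\tau^t|\nabla u|^2\Big)\le2e^{C_1}C_2q ,
\]
and we take the supremum over $a$.
\end{proof}

The next lemma uses the fact that the viscosity is transported.

\begin{lemma}\label{smoothing}
Let $0<\beta\le1/2$. There is $C>0$, and for each $L\ge2$ there are $\delta,C_L>0$, such that the following holds. Let $t>0$ and $\rho=L\sqrt t$. Let $\bar u=f+\Div G$ with $f,G$ smooth and bounded, and set
\[
\DD:=\frac1t\int_0^t\Big(\frac t\tau\Big)^\beta\phi_\rho*\big(|u(\tau)|^2+\tau|\nabla u(\tau)|^2\big)\dd\tau .
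\]
At every point $y$ where $\rho^2\DD(y)\le\delta^2$, we have
\[
\rho^{-d}\int_{B(y,\rho/2)}|u(t)|^2\le CL^{-2\beta}\,\DD(y)+C_L\,\phi_\rho*\big(|f|^2+t^{-1}|G|^2\big)(y).
\]
\end{lemma}

\begin{proof}
We translate and rescale so that $y=0$ and $\rho=1$. The final time becomes $T=L^{-2}\le1/4$, and $t$ now denotes a running time. Put
\[
I=[T^2,T],\qquad D=\DD(0)^{1/2}\le\delta,\qquad\mathcal A=\int_{B_1}(|f|+|G|).
\]
We may assume $D>0$. Constants written $C_T$ may depend on $T$, while those written $C$ do not. Neither kind depends on $\delta$ or on the integer $J\ge1$. These two parameters are chosen at the end, in such a way that
\[
\omega:=J^{-1/2}+2^J\delta^{1/2}\le1 .
\]

\textsc{Step 1: The stress.} Let $\pi_i$ be $\Pi_i$ minus the value at the origin of its part with kernel $K$. Then
\begin{equation}\label{stress}
\partial_tu=\Div(S_1+S_2),\qquad S_1:=\mu\MM-\pi_1\mathrm{Id},\qquad S_2:=-u\otimes b-\pi_2\mathrm{Id}.
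\end{equation}
By \eqref{pressure} and \eqref{bu}, for $1<c\le2$,
\[
\|S_1\|_{L^2(B_1)}^2\le C\phi*|\nabla u|^2(0),\qquad
\|u\otimes b\|_{L^c(B_1)}+\|\pi_2\|_{L^c(B_1)}\le C\|u\|_{L^{2c}(B_3)}^2+C\phi*|u|^2(0).
\]
The definition of $D$ and the Cauchy--Schwarz inequality in time give, for $t\le T$,
\begin{gather}
\int_0^t\|S_1\|_{L^2(B_1)}\le C(t/T)^{\beta/2}T^{1/2}D,\qquad\int_0^T\|u\|_{L^2(B_1)}\le CTD,\label{S1}\\
\|S_1\|_{L^2(I\times B_1)}+\|(u,b)\|_{L^2(I;H^1(B_{10}))}\le C_TD .\label{onI}
\end{gather}
Using \eqref{GN} on $(0,T)$, and $H^1\subset L^4$ on $I$, we also get
\begin{equation}\label{S2}
\int_0^T\|S_2\|_{L^1(B_1)}+\int_I\big(\|u\otimes b\|_{L^2(B_1)}+\|\pi_2\|_{L^2(B_1)}\big)\le C_TD^2 .
\end{equation}

\textsc{Step 2: Good trajectories.} Let $X(t,z)$ be the flow of $b$, normalized by $X(T,z)=z$. It is smooth and preserves measure, and $\mu(t,X(t,z))$ does not depend on $t$. Let $\mathfrak m$ be the Hardy--Littlewood maximal operator in $x$. For $v\in\{u,b\}$ put
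\[
h_v=\one_{B_{10}}|v|+\mathfrak m(\one_{B_{10}}|\nabla v|),\qquad H_v(t,z)=h_v(t,X(t,z)).
\]
On $B_2$ we have $|v|+|\nabla v|\le h_v$, together with the classical inequality (see \cite{AF,CDL})
\begin{equation}\label{lusin}
|v(t,x)-v(t,x')|\le C|x-x'|\,\big(h_v(t,x)+h_v(t,x')\big),\qquad x,x'\in B_2 .
\end{equation}
Let $H_v^*(t,z)$ be the supremum of the means of $H_v(\cdot,z)$ over the subintervals of $I$ that contain $t$. By the maximal theorem in $x$ and in $t$, and by \eqref{onI}, $\|H_v^*\|_{L^2(I\times\RR^d)}\le C_TD$. In particular,
\[
\sum_{j\ge1}(2^jD)^2\,|\{H_u^*>2^jD\}|\le C_TD^2,\qquad|\{H_b^*>\delta^{1/2}\}|\le C_T\delta .
\]
We can therefore choose $\lambda=2^jD$, with $1\le j\le J$, such that $\lambda^2|\{H_u^*>\lambda\}|\le C_TD^2/J$. Define
\begin{gather*}
\Gamma:=\big\{(t,X(t,z))\in I\times B_1:\ H_u^*(t,z)\le\lambda,\ H_b^*(t,z)\le\delta^{1/2}\big\},\qquad\Gamma':=(I\times B_1)\setminus\Gamma,\\
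\Sigma:=\Big\{z:\ \int_IH_u(t,z)\dd t\le\lambda,\ \int_IH_b(t,z)\dd t\le\delta^{1/2}\Big\},\qquad\Sigma_t:=X(t,\Sigma).
\end{gather*}
The time slices of $\Gamma$ satisfy $\Gamma_t\subset\Sigma_t$. Moreover,
\begin{equation}\label{bad}
\lambda^2|\Gamma'|\le C_T\omega^2D^2,\qquad|\Gamma'|\le C_T\omega^2,\qquad\delta^{1/2}\lambda\le\omega D .
\end{equation}
If $z\in\Sigma$ and $X(\cdot,z)$ meets $B_1$ during $I$, then this trajectory stays in $B_2$ during $I$, since $\delta^{1/2}<1$. By \eqref{lusin} and Gronwall's lemma, two such trajectories satisfy
\begin{equation}\label{bilip}
|X(\tau,z)-X(\tau,z')|\le C|X(t,z)-X(t,z')|,\qquad t,\tau\in I .
\end{equation}

\textsc{Step 3: The test function.} Define smooth functions $U$ and $Z$ by
\[
U(t,X(t,z))=\int_t^Tu(\tau,X(\tau,z))\dd\tau,\qquad Z(t,X(t,z))=\int_t^T(\nabla u)(\tau,X(\tau,z))\dd\tau .
\]
Then $\partial_tU+b\cdot\nabla U=-u$, and $Z$ has zero trace. At a point of $\Sigma_t\cap B_1$, the differential of the flow from time $t$ to any time in $I$ differs from the identity by at most $C\delta^{1/2}$. Hence
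\begin{equation}\label{UZ}
|Z|\le\lambda,\qquad|\nabla U-Z|\le C\delta^{1/2}\lambda\qquad\text{on }\Sigma_t\cap B_1 .
\end{equation}
On $\Gamma$ we also have $|b|\le\delta^{1/2}$ and $|U|\le\lambda(T-t)$.

Let $(t,x)=(t,X(t,z))$ and $(t',x')=(t',X(t',z'))$ belong to $\Gamma$. The bound on $H_b^*(t,z)$ gives $|X(t',z)-x|\le|t-t'|$. By \eqref{bilip}, the two trajectories remain at distance at most $C(|x-x'|+|t-t'|)$. Using the bound on $H_u^*(t,z)$ and then \eqref{lusin}, we find
\begin{align*}
|U(t,x)-U(t',x')|&\le\lambda|t-t'|+\int_I|u(\tau,X(\tau,z))-u(\tau,X(\tau,z'))|\dd\tau\\
&\le C\lambda(|x-x'|+|t-t'|).
\end{align*}
Thus $U$ is $C\lambda$-Lipschitz on $\Gamma\cup(\{T\}\times\RR^d)$. Let $W$ be a $C\lambda$-Lipschitz extension of this restriction to $I\times\RR^d$. Then $W(T)=0$ and $|W|\le C\lambda$, and the first derivatives of $W$ and $U$ agree almost everywhere on $\Gamma$. By \eqref{UZ} and \eqref{bad}, almost everywhere on $I\times B_1$,
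\begin{equation}\label{W}
|\partial_tW+\one_\Gamma u|+|\nabla W-\one_{\Sigma_t}Z|\le\mathfrak e:=C\lambda(\delta^{1/2}+\one_{\Gamma'}),\qquad\|\mathfrak e\|_{L^2(I\times B_1)}\le C_T\omega D .
\end{equation}
Integrating in time and using \eqref{S1}, we obtain
\begin{equation}\label{WL2}
\sup_{t\in I}\|W(t)\|_{L^2(B_1)}\le CTD+C_T\omega D .
\end{equation}

\textsc{Step 4: Testing the equation.} Fix $\chi\in C_c^\infty(B_1;[0,1])$ with $\chi=1$ on $B_{1/2}$. By Fubini's theorem we can choose $t_0\in[T^2,2T^2]$ such that the bound on $\nabla W$ in \eqref{W} holds almost everywhere at time $t_0$, and $\|\mathfrak e(t_0)\|_{L^2(B_1)}\le C_T\omega D$. We test \eqref{stress} with $\chi^2W$ on $[t_0,T]$:
\begin{multline}\label{test}
-\int_{t_0}^T\!\!\int\chi^2u\cdot\partial_tW+\int_{t_0}^T\!\!\int\chi^2S_1:\nabla W\\
=\int\chi^2u(t_0)\cdot W(t_0)-\int_{t_0}^T\!\!\int\big\{S_1:(W\otimes\nabla\chi^2)+S_2:\nabla(\chi^2W)\big\}.
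\end{multline}
By \eqref{W} and \eqref{onI}, the left-hand side is at least
\[
\int_{t_0}^T\!\!\int_{\Gamma_t}\chi^2|u|^2+\int_{t_0}^T\!\!\int_{\Sigma_t}\chi^2S_1:Z-C_T\omega D^2 .
\]
Put $Y=Z+\tr Z$, so that $(\partial_t+b\cdot\nabla)Y=-\MM$ and $Y(T)=0$. Since $Z$ has zero trace and $\mu$ is transported,
\[
S_1:Z=\tfrac12\mu\MM:Y=-\tfrac14(\partial_t+b\cdot\nabla)\big(\mu|Y|^2\big).
\]
The sets $\Sigma_t$ move with the flow. Integrating along trajectories, we get
\begin{align*}
\int_{t_0}^T\!\!\int_{\Sigma_t}\chi^2S_1:Z&=\frac14\int_{\Sigma_{t_0}}\chi^2\mu|Y(t_0)|^2+\frac14\int_{t_0}^T\!\!\int_{\Sigma_t}\mu|Y|^2\,b\cdot\nabla\chi^2\\
&\ge\frac{\nu_*}4\int_{\Sigma_{t_0}}\chi^2|Y(t_0)|^2-C_T\omega D^2,
\end{align*}
because $\lambda^2\|b\|_{L^1(I\times B_1)}\le C_T\lambda^2\delta\le C_T\omega^2D^2$.

We turn to the right-hand side of \eqref{test}. By \eqref{S1}, \eqref{WL2}, \eqref{S2} and $\lambda D^2\le\omega D^2$, its double integral is bounded in absolute value by $CT^{3/2}D^2+C_T\omega D^2$. For the remaining term we write
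\[
u(t_0)=f+\Div(G+G_1+G_2),\qquad G_i:=\int_0^{t_0}S_i .
\]
Since $|W|+|\nabla W|\le C\lambda$, the terms $f$, $G$ and $G_2$ contribute at most $C\lambda\mathcal A+C_T\omega D^2$. The tensor $G_1$ is symmetric, and $\|G_1\|_{L^2(B_1)}\le CT^{(1+\beta)/2}D$ by \eqref{S1}. By \eqref{WL2} and the choice of $t_0$,
\begin{align*}
\Big|\int G_1:\nabla(\chi^2W(t_0))\Big|&\le\frac12\int_{\Sigma_{t_0}}\chi^2|G_1||Y(t_0)|+CT^{3/2}D^2+C_T\omega D^2\\
&\le\frac{\nu_*}4\int_{\Sigma_{t_0}}\chi^2|Y(t_0)|^2+CT^{1+\beta}D^2+C_T\omega D^2 .
\end{align*}
The terms with $Y(t_0)$ cancel. As $t_0\le T/2$, we conclude that
\begin{equation}\label{goodpart}
\frac2T\int_{T/2}^T\int_{\Gamma_t}\chi^2|u|^2\le CT^\beta D^2+C_T\omega D^2+C_T2^JD\mathcal A=:P .
\end{equation}

\textsc{Step 5: The final time.} By Chebyshev's inequality there is $t_1\in[T/2,T]$ at which each of
\[
\int_{\Gamma_t}\chi^2|u|^2,\qquad|\Gamma'_t|,\qquad\|u(t)\|^2_{H^1(B_1)}
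\]
is at most four times its mean over $[T/2,T]$. By \eqref{goodpart}, \eqref{bad} and \eqref{onI},
\[
\|\chi u(t_1)\|_{L^2}^2\le4P+|\Gamma'_{t_1}|^{1/2}\|u(t_1)\|_{L^4(B_1)}^2\le4P+C_T\omega D^2 .
\]
Testing \eqref{stress} with $\chi^2u$ and discarding the dissipation gives
\[
\frac{\mathrm d}{\mathrm dt}\|\chi u\|_{L^2}^2\le C\|\chi u\|_{L^2}\big(\|S_1\|_{L^2(B_1)}+\|u\otimes b\|_{L^2(B_1)}+\|\pi_2\|_{L^2(B_1)}\big).
\]
Hence $\|\chi u(T)\|_{L^2}\le\|\chi u(t_1)\|_{L^2}+CT^{1/2}D+C_T\delta D$ by \eqref{S1} and \eqref{S2}. Altogether,
\[
\int_{B_{1/2}}|u(T)|^2\le CT^\beta D^2+C_T\omega D^2+C_T2^JD\mathcal A .
\]
We choose first $J$ and then $\delta$, both depending on $T$, so that $C_T\omega\le T^\beta$. Young's inequality and the bound $\mathcal A^2\le C\phi*(|f|^2+|G|^2)(0)$ finish the proof.
\end{proof}

We now combine the two lemmas. The idea is that large critical data are small when averaged over sets of large volume.

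\begin{prop}\label{apriori}
Let $d<p<\infty$ and $s=1-d/p$. There are constants $L,A,\kappa_0,C>0$ with the following property. Let $N>0$ and $T_0\in(0,\infty]$ satisfy $t^{s/2}\|e^{t\Delta}\bar u\|_{L^p}\le N$ for $t\le T_0$. Put
\[
V_0:=\max\big\{1,(AN^2/\kappa_0)^{p/2}\big\}.
\]
If $d=2$, assume that $V_0=1$. Then, for $0<t\le T_0$ and $V\ge V_0t^{d/2}$,
\begin{equation}\label{ap}
\Big\|\phi_{L\sqrt t}*\Big(|u(t)|^2+\int_{t/2}^t|\nabla u|^2\Big)\Big\|_{(V)}\le CN^2t^{-s}V^{1-\frac2p}.
\end{equation}
\end{prop}

\begin{proof}
Take $\beta=(1-s)/2$, and set
\[
v(t)=V_0t^{d/2},\qquad m(t,V)=AN^2t^{-s}V^{1-\frac2p},\qquad\kappa=AN^2V_0^{-2/p}\le\kappa_0 .
\]
Then $m(t,V)\le\kappa V/t$ for $V\ge v(t)$, with equality for $V=v(t)$. Consider the statement
\begin{equation}\tag{$P_t$}
\big\|\phi_{L\sqrt t}*|u(t)|^2\big\|_{(V)}\le m(t,V)\qquad\text{for all }V\ge v(t).
\end{equation}
It holds for small $t$ by \eqref{Vnorm}, since $u\in C([0,1];L^p)$ and $s>0$. We fix $t\le T_0$, assume $(P_\tau)$ for all $\tau\le t/2$, and prove $(P_t)$. By induction on dyadic intervals, $(P_t)$ then holds for all $t\le T_0$. Below, $C$ is independent of $L$, $A$, $\kappa_0$ and of an auxiliary parameter $\Lambda\ge2$.

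\smallskip
\textsc{Step 1: The bound on $\DD$.} Assume $2\kappa_0L^2\le\lambda_0$. For $\tau\le t$ and $V\ge v(\tau)$, the statement $(P_{\tau/2})$ allows us to apply Lemma \ref{propagation} on $[\tau/2,\tau]$ at the scale $L\sqrt\tau$. This gives
\begin{equation}\label{dyadic}
\sup_{\tau'\in[\tau/2,\tau]}\Big\|\phi_{L\sqrt\tau}*\Big(|u(\tau')|^2+\int_{\tau/2}^{\tau'}|\nabla u|^2\Big)\Big\|_{(V)}\le Cm(\tau,V).
\end{equation}
In particular \eqref{ap} will follow once the induction is complete. Let $\rho=L\sqrt t$, and let $\DD$ be as in Lemma \ref{smoothing}. We sum \eqref{dyadic} over $\tau=2^{-k}t$, using the monotonicity in the scale from \eqref{Vnorm}. For $V\ge v(t)$ we get
\begin{equation}\label{Dbound}
\|\DD\|_{(V)}\le C\sum_{k\ge0}2^{-k(1-\beta-s)}m(t,V)\le Cm(t,V).
\end{equation}

\textsc{Step 2: The set where $\DD$ is large.} Let $\mathcal B=\{\rho^2\DD>\delta^2\}$, with $\delta=\delta(L)$ from Lemma \ref{smoothing}.

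Suppose $d=2$, so that $v(t)=t$. The values of $\DD$ at points within distance $\rho$ are comparable. Hence $\sup\DD\le Ct^{-1}\|\DD\|_{(t)}\le C\kappa/t$. Thus $\mathcal B$ is empty if $C\kappa_0L^2\le\delta^2$.

Suppose $d\ge3$. By \eqref{Dbound} with $V=v(t)$,
\[
\min\{|\mathcal B|,v(t)\}\le C\kappa L^2\delta^{-2}v(t).
\]
Assume that $C\kappa_0L^2\delta^{-2}\le\Lambda^{-d/2}$ and $\kappa_0\Lambda L^2\le\lambda_0$. Then $|\mathcal B|\le v(\tau)$, where $\tau=t/\Lambda$. By $(P_\tau)$,
\[
\big\|\phi_\rho*|u(\tau)|^2\big\|_{(v(\tau))}\le\kappa v(\tau)/\tau\le\lambda_0v(\tau)\rho^{-2}.
\]
Lemma \ref{propagation} on $[\tau,t]$, with the volume $v(\tau)$, now yields
\begin{equation}\label{Bbound}
\int_{\mathcal B}\phi_\rho*|u(t)|^2\le C\kappa\frac{v(\tau)}\tau=C\Lambda^{1-\frac d2}m(t,v(t)).
\end{equation}

\textsc{Step 3: Conclusion.} We have $\bar u=f+\Div G$ with $f=e^{t\Delta}\bar u$ and $G=-\int_0^t\nabla e^{\tau\Delta}\bar u\dd\tau$. Since $\|\nabla e^{\tau\Delta}\bar u\|_{L^p}\le CN\tau^{-(1+s)/2}$ and $s<1$,
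\[
\|f\|_{L^p}^2+t^{-1}\|G\|_{L^p}^2\le CN^2t^{-s}.
\]
Put $e(y)=\rho^{-d}\int_{B(y,\rho/2)}|u(t)|^2$. Then $e\le C\phi_\rho*|u(t)|^2\le C\phi_\rho*e$. We estimate $e$ by Lemma \ref{smoothing} outside $\mathcal B$, and by \eqref{Bbound} on $\mathcal B$. With \eqref{Dbound} and \eqref{Vnorm} we obtain, for $V\ge v(t)$,
\[
\big\|\phi_\rho*|u(t)|^2\big\|_{(V)}\le C\|e\|_{(V)}\le C\big(L^{-2\beta}+\Lambda^{1-\frac d2}+C_LA^{-1}\big)\,m(t,V).
\]
The term with $\Lambda$ is absent if $d=2$. We choose $L$ and $\Lambda$, and then $A$, so that the factor in front of $m(t,V)$ is at most one. Finally we choose $\kappa_0$ to meet the conditions of Steps 1 and 2. This proves $(P_t)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first approximate the data. Let $p>d$, $s=1-d/p$ and $\bar u\ne0$ (for $\bar u=0$ the theorems are trivial). Let $N$ be defined as in Theorem \ref{main}. Set
\[
\bar\mu_n=\psi_{1/n}*\nu(\bar\theta),\qquad f_n=\sum_{|j|\le n}\dot\Delta_j\bar u,\qquad\bar u_n=\PP\sum_{|j|\le n+2}\dot\Delta_j(\one_{B_{R_n}}f_n).
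\]
The field $\bar u_n$ lies in $H^\infty$, and its spectrum lies in an annulus. For fixed $n$ it tends to $f_n$ in $\BB^{-s}_{p,\infty}$ as $R_n\to\infty$, so we can choose $R_n$ with $\|\bar u_n-f_n\|_{\BB^{-s}_{p,\infty}}\le N/n$. The kernels of $\sum_{|j|\le n}\dot\Delta_j$ are bounded in $L^1$. Therefore
\begin{equation}\label{approx}
\bar u_n\to\bar u\ \text{ in }\mathcal S',\qquad\sup_{t\le T_0}t^{s/2}\|e^{t\Delta}\bar u_n\|_{L^p}\le CN .
\end{equation}
Let $(\mu_n,u_n)$ solve \eqref{reg} with $\ell=1/n$ and data $(\bar\mu_n,\bar u_n)$. The following lemma holds in every dimension $d\ge2$, and it uses only the first property in \eqref{approx}.

\begin{lemma}\label{compact}
Suppose that, for some $s\in(0,1)$ and every $T<\infty$, uniformly in $n$, $y\in\RR^d$ and $t\in(0,T]$,
\begin{gather}
\int_{B(y,1)}|u_n(t)|^2+\int_{t/2}^t\int_{B(y,1)}|\nabla u_n|^2\le C_Tt^{-s},\label{Ha}\\
\int_0^T\big\|\langle x\rangle^{-1}u_n\big\|_{(1)}\le C_T.\label{Hb}
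\end{gather}
Then a subsequence of $(u_n)$ converges in $L^2_{loc}([0,\infty)\times\RR^d)$ to the velocity of a global weak solution of \eqref{system}, with $\|\theta\|_{L^\infty}\le\|\bar\theta\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Let $F_n=u_n\otimes b_n-\mu_n\MM(u_n)$. Summing \eqref{Ha} over dyadic time intervals gives, for every unit ball $B$ and $t\le T$,
\begin{equation}\label{near0}
\int_0^t\big(\|u_n\|_{L^2(B)}^2+\|\nabla u_n\|_{L^2(B)}+\|F_n\|_{L^1(B)}\big)\le C_Tt^{\frac{1-s}2}.
\end{equation}
The momentum equation reads
\begin{equation}\label{mom}
\partial_tu_n+\Div F_n+\nabla\Rr_0F_n+\nabla K*F_n=0 .
\end{equation}
The adjoint of $\Rr_0$ maps test functions to test functions, and $|\nabla K|\le C\phi$. So $\partial_tu_n$ is bounded in $L^1(0,T;H^{-k}(B_R))$ for large $k$ and every $R$. By the Aubin--Lions--Simon lemma \cite[Corollary 4]{Simon}, $(u_n)$ is relatively compact in $L^2_{loc}((0,\infty)\times\RR^d)$. Thanks to \eqref{near0}, along a subsequence $u_n$ and $b_n$ converge to some $u$ in $L^2_{loc}([0,\infty)\times\RR^d)$. Also, $\nabla u_n\rightharpoonup\nabla u$ in $L^2_{loc}((0,\infty)\times\RR^d)$.

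The bounds \eqref{Ha}--\eqref{near0} on $u_n$ pass to $u$ by lower semicontinuity, so Theorem \ref{DL} applies to $u$. Let $\theta$ be the corresponding solution with datum $\bar\theta$. Any weak-$*$ limits of $\mu_n$ and $\mu_n^2$ solve the same transport equation, with data $\nu(\bar\theta)$ and $\nu(\bar\theta)^2$. They therefore equal $\nu(\theta)$ and $\nu(\theta)^2$. Hence $\mu_n\to\nu(\theta)$ strongly in $L^2_{loc}$, and
\[
F_n\rightharpoonup F:=u\otimes u-\nu(\theta)\MM(u)\qquad\text{in }L^1_{loc}([0,\infty)\times\RR^d),
\]
where small times are controlled by \eqref{near0}. Since \eqref{near0} is uniform in $B$ and $\phi$ is integrable, we can pass to the limit in the weak form of \eqref{mom}, including its initial term.

By \eqref{Ha} and \eqref{GN} with $\beta<1-s$, we have $F\in L^1(0,T;L^c_{loc})$ for some $c>1$. Thus
\[
\Pi(t,x):=\Rr_0F(t,x)+\int\big(K(x-y)-K(-y)\big):F(t,y)\dd y
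\]
belongs to $L^1_{loc}([0,\infty)\times\RR^d)$, and $(\theta,u,\Pi)$ satisfies Definition \ref{def}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{besov} we may assume $p>d$, keeping $p<8$ if $d=4$. If $d=2$ and $r<\infty$, the same theorem shows that $N\to0$ as $T_0\to0$. By \eqref{approx}, Proposition \ref{apriori} applies to every $u_n$, with $CN$ in place of $N$. For $d=2$ this requires $N\le c_0$, which defines $c_0$.

If $\Omega$ is a union of balls of radius $\sqrt t$, then $\one_\Omega\le C\phi_{L\sqrt t}*\one_\Omega$ and $|\Omega|\ge ct^{d/2}$. Moreover $V_0\le C(1+N^p)$. So \eqref{ap} with $V=|\Omega|+V_0t^{d/2}$ shows that $u_n$ satisfies \eqref{mainest} for $t\le T_0$.

Suppose that $d=2$ and $T_0<T<\infty$, and put $\rho=L\sqrt T$. For large $V$, \eqref{ap} gives
\[
\big\|\phi_\rho*|u_n(T_0)|^2\big\|_{(V)}\le CN^2T_0^{-s}V^{1-\frac2p}\le\lambda_0V\rho^{-2}.
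\]
Lemma \ref{propagation} extends the bound by a multiple of $V^{1-2/p}$ to $[T_0,T]$. Hence, in all cases, for $t\le T<\infty$, $R\ge1$ and $y\in\RR^d$,
\begin{equation}\label{balls}
\int_{B(y,R)}|u_n(t)|^2+\int_{t/2}^t\int_{B(y,R)}|\nabla u_n|^2\le C_Tt^{-s}R^{d(1-\frac2p)}.
\end{equation}
In particular \eqref{Ha} holds.

To check \eqref{Hb}, let $k=2+4/d$. On a unit cube $Q$ we have $\int_Q|u|^k\le C\|u\|_{L^2(Q)}^{4/d}\|u\|_{H^1(Q)}^2$. Summing over cubes and using \eqref{balls},
\[
\int_{t/2}^t\int_{B_R}|u_n|^k\le C_Tt^{-sk/2}R^{d(1-\frac2p)}.
\]
The inequality $d(1-2/p)<k$ always holds for $d\le3$, and for $d=4$ it means $p<8$. Summing over dyadic $R$ and applying H\"older's inequality in time, we get
\[
\int_{t/2}^t\big\|\langle x\rangle^{-1}u_n\big\|_{L^k}\le C_Tt^{1-\frac1k-\frac s2}.
\]
The exponent is positive and $\|\cdot\|_{(1)}\le\|\cdot\|_{L^k}$, so \eqref{Hb} follows.

Lemma \ref{compact} now provides a global weak solution. Along a further subsequence, $u_n(t)\to u(t)$ in $L^2_{loc}$ for almost every $t$. Then \eqref{mainest} follows by lower semicontinuity.
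\end{proof}

\begin{remark}
For $d=2,3$ the same argument applies if $\bar u$ is the limit in $L^2_{uloc}$ of divergence free fields $\bar u_n\in H^\infty$. Then $\sup_n\|\phi*|\bar u_n|^2\|_{(V)}=o(V)$ as $V\to\infty$. Lemma \ref{propagation} with $\tau=0$ gives \eqref{Ha}, and \eqref{Hb} follows as above because $k>d$. So global existence for the decaying uniformly local data of Lemari\'e-Rieusset \cite{LR} also holds for every viscosity law.
\end{remark}

\section{The higher dimensional case: smooth initial data}

Let $d\ge4$ and $d<p<\infty$. We set
\[
q=p+1,\qquad\gamma=\frac1{pq},\qquad\sigma=1-\frac dq-\gamma>0,\qquad\alpha=\frac{1+\sigma}2+\frac\gamma4\in\Big(\frac12,1\Big).
\]

\begin{lemma}\label{split}
Let $\bar u\in H^\infty$ be divergence free, with spectrum in an annulus and $\|\bar u\|_{\BB^{d/p-1}_{p,\infty}}\le N$. For every $\ee>0$ there are divergence free $\bar g,\bar h\in H^\infty$ such that
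\[
\bar u=\bar g+\bar h,\qquad\|\bar g\|_{\BB^{-\sigma}_{q,\infty}}\le\ee,\qquad\|\bar h\|_{L^2}\le C(d,p,N,\ee).
\]
\end{lemma}

\begin{proof}
Let $u_j=\dot\Delta_j\bar u$, so that $\|u_j\|_{L^p}^p\le N^p2^{j(p-d)}$. For $\eta>0$, put $h_j=u_j\one_{\{|u_j|>\eta2^{j(1-1/p)}\}}$. Then
\[
\|h_j\|_{L^2}^2\le\eta^{2-p}N^p2^{j(3-d-\frac2p)},\qquad\|u_j-h_j\|_{L^q}^q\le\eta N^p2^{jq\sigma}.
\]
Bernstein's inequality also gives $\|u_j\|_{L^q}\le CN2^{j\gamma}2^{j\sigma}$. Let $\Delta_j'=\sum_{|i-j|\le1}\dot\Delta_i$, and define
\[
\bar h=\sum_{j\ge j_0}\PP\Delta_j'h_j,\qquad\bar g=\sum_{j<j_0}u_j+\sum_{j\ge j_0}\PP\Delta_j'(u_j-h_j).
\]
These sums are finite. We have $\|\bar g\|_{\BB^{-\sigma}_{q,\infty}}\le CN2^{j_0\gamma}+C(\eta N^p)^{1/q}$, which is at most $\ee$ if $2^{j_0}$ and $\eta$ are small. The bound on $\bar h$ follows since $3-d-2/p<0$.
\end{proof}

\begin{prop}\label{apriori2}
There is $\ee_0(d,p)\in(0,1/2]$ such that the following holds. Let $\bar u$ be as in Lemma \ref{split}, let $\|\bar\mu-1\|_{L^\infty}\le\ee_0$, and let $T<\infty$. Then the solution of \eqref{reg} can be written on $[0,T]$ as $u=g+h$, where
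\[
\|g\|_{X_T}+\|h\|_{L^\infty(0,T;L^2)}+\|\nabla h\|_{L^2(0,T;L^2)}\le C(d,p,N,T)
\]
and
\[
\|g\|_{X_t}:=\sup_{\tau\le t}\tau^{\alpha-\frac12}\|g(\tau)\|_{L^q}+\big\|\tau^{\alpha-\frac1q}\nabla g\big\|_{L^q((0,t)\times\RR^d)}.
\]
\end{prop}

\begin{proof}
Take $\bar g,\bar h$ from Lemma \ref{split}. With the coefficient $\mu$ of \eqref{reg} regarded as given, let $g$ be the global smooth solution of
\[
\partial_tg+\tilde g\cdot\nabla g-\Div(\mu\MM(g))+\nabla\pi=0,\qquad\Div g=0,\qquad g(0)=\bar g .
\]
Then
\[
g(t)=e^{t\Delta}\bar g+\int_0^te^{(t-\tau)\Delta}\PP\Div F(\tau)\dd\tau,\qquad F=(\mu-1)\MM(g)-g\otimes\tilde g .
\]
By Theorem \ref{besov}, and since $\alpha>(1+\sigma)/2$, the first term has $X_T$ norm at most $C_T\ee$. The $X_t$ norm of the second is at most $C\|\tau^{\alpha-1/q}F\|_{L^q((0,t)\times\RR^d)}$, with $C$ independent of $t$. For the gradient this is Theorem \ref{maxreg}. For the other part of the norm it follows from H\"older's inequality applied to $\int_0^t(t-\tau)^{-1/2}\|F(\tau)\|_{L^q}\dd\tau$, as $q>2$ and $\alpha<1$.

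The inequality $\|g\|_{L^\infty}\le C\|g\|_{L^q}^{1-d/q}\|\nabla g\|_{L^q}^{d/q}$ gives, for $\tau\le t$,
\[
\tau^{1/2}\|g(\tau)\|_{L^\infty}\le C\tau^{\gamma/4}\|g\|_{X_t}^{1-d/q}\big(\tau^\alpha\|\nabla g(\tau)\|_{L^q}\big)^{d/q}.
\]
Hence, for $k=2$ and $k=q$,
\begin{equation}\label{ginf}
\Big(\int_0^t\big(\tau^{1/2}\|g(\tau)\|_{L^\infty}\big)^k\frac{\mathrm d\tau}\tau\Big)^{1/k}\le C_T\|g\|_{X_t}.
\end{equation}
Using \eqref{ginf} with $k=q$ to bound $g\otimes\tilde g$, we arrive at
\[
\|g\|_{X_t}\le C_T\ee+C\ee_0\|g\|_{X_t}+C_T\|g\|_{X_t}^2,\qquad t\le T .
\]
The function $t\mapsto\|g\|_{X_t}$ is continuous and vanishes at $t=0$. We fix $\ee_0$ with $C\ee_0\le1/2$, and then take $\ee$ small depending on $T$. A continuity argument gives $\|g\|_{X_T}\le1$.

The difference $h=u-g$ is divergence free and solves
\[
\partial_th+b\cdot\nabla h+\tilde h\cdot\nabla g-\Div(\mu\MM(h))+\nabla(\Pi-\pi)=0,\qquad h(0)=\bar h .
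\]
Since $\mu\ge1/2$, we get $\frac{\mathrm d}{\mathrm dt}\|h\|_{L^2}^2+\|\nabla h\|_{L^2}^2\le2\|g\|_{L^\infty}\|h\|_{L^2}\|\nabla h\|_{L^2}$. We conclude by Gronwall's lemma and \eqref{ginf} with $k=2$.
\end{proof}

\section{Proof of Theorem \ref{main2}}

If $p\le d$, we replace $p$ by $d+1$. Let $(\mu_n,u_n)$ be the approximate solutions of Section 4, constructed with $T_0=\infty$. We have $\|\bar\mu_n-1\|_{L^\infty}\le\ee_0$, and the data $\bar u_n$ are bounded in $\BB^{d/p-1}_{p,\infty}$ by \eqref{approx}. Proposition \ref{apriori2} therefore gives $u_n=g_n+h_n$ on each $[0,T]$, with bounds independent of $n$.

By H\"older's inequality, \eqref{Ha} holds with $s=2\alpha-1\in(0,1)$. Moreover,
\[
\|u_n(t)\|_{(1)}\le\|g_n(t)\|_{L^q}+\|h_n(t)\|_{L^2}\le C_Tt^{-s/2},
\]
which gives \eqref{Hb}. Lemma \ref{compact} completes the proof.\qed

\begin{remark}\label{rem:conv}
If \eqref{Ha} holds with $s<1/2$, then $\int_{t/2}^t\int_{B(y,1)}|u||\nabla u|\le C_Tt^{1/2-s}$. So $u\cdot\nabla u$ is locally integrable up to $t=0$, and the convection term in Definition \ref{def} can be written as in \cite{DA}. We have $s=1-d/p$ in Theorem \ref{main} and $s<1-d/(p+1)$ in Theorem \ref{main2}. Thus this applies whenever $p\le2d-1$.
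\end{remark}

\end{document}
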